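\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathcal{P}_1}
\newcommand{\PS}{\mathcal{P}_1^{*}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}

\title{A short proof of well-posedness for the mean field forest fire
age evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Crane's theorem that the age evolution
equation of the mean field forest fire model is well-posed in the Wasserstein
$W_1$ metric. In this equation the mortality rate is proportional to the leading
eigenfunction of an integral operator that depends on the current age
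distribution. The original proof takes the existence of solutions, and the fact
that the leading eigenvalue stays equal to $1$, from a hydrodynamic limit theorem
for the random graph process. We use no probabilistic input. A maximum principle
shows that the eigenfunction is a locally Lipschitz function of the age
distribution, and an elementary identity for the kernel $x\wedge y$ gives a scalar
differential equation for the eigenvalue. The theorem then follows by Picard
iteration. The proof applies to every initial distribution with positive finite
mean, critical or not.
\end{abstract}

\section{Introduction}

We give a new proof that the age evolution equation of the mean field forest fire
model has a unique solution, which depends on its initial value in a locally
Lipschitz way. The equation was derived by Crane, R\'ath and Yeo
\cite{CraneRathYeo}, and its well-posedness is the main theorem of Crane
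\cite{Crane}. We state the result in \S\ref{SS: statement} and compare the two
proofs in \S\ref{SS: earlier work}. Apart from basic measure theory and calculus,
our proof uses only the spectral theorem for compact self-adjoint operators, the
contraction mapping theorem and Gr\"onwall's inequality.

\subsection{Problem statement and main result}\label{SS: statement}

Write $\PP$ for the set of Borel probability measures on $[0,\infty)$ with finite
mean, and put $\PS=\PP\setminus\{\delta_0\}$. We give $\PP$ the Wasserstein metric
\[
 W_1(\pi,\tilde\pi)=\int_0^\infty
 \bigl|\pi((x,\infty))-\tilde\pi((x,\infty))\bigr|\,dx\,.
\]
To a probability measure $\pi$ on $[0,\infty)$ we associate the operator
\begin{equation}\label{eq: operator}
 \LL_\pi f(x)=\int (x\wedge y)\,f(y)\,d\pi(y)
\end{equation}
on the real Hilbert space $L^2(\pi)$, and its norm $\lambda=\lambda(\pi)$. The
measure $\pi$ is called \emph{age-critical} if $\lambda=1$. For $\pi\in\PS$ there
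is exactly one $\theta\in L^2(\pi)$ with
\begin{equation}\label{eq: eigenproblem}
 \LL_\pi\theta=\lambda\theta\,,\qquad \int\theta\,d\pi=1\,,
\end{equation}
and it is non-negative (Lemma~\ref{L: Perron}). We regard $\theta$ as the function
on all of $[0,\infty)$ given by $\lambda^{-1}\LL_\pi\theta$, and write $\theta'$
for its right derivative. Define
\begin{equation}\label{eq: definitions}
 d\mu=\theta\,d\pi\,,\qquad
 \Phi(\pi)=\Bigl(\int\theta^3\,d\pi\Bigr)^{-1},\qquad
 N(\pi)=\Phi(\pi)\,(\delta_0-\mu)\,.
\end{equation}
Thus $\mu$ is a probability measure, and $\Phi\le1$ by Jensen's inequality.
Subscripts and accents on $\pi$ are inherited by $\lambda$, $\theta$ and $\mu$.

The \emph{age evolution equation} is
\begin{equation}\label{eq: equation}
 \frac{d}{dt}\pi_t=-\delta_0'*\pi_t-\varphi(t)(\mu_t-\delta_0)\,,
 \qquad \varphi(t)=\Phi(\pi_t)\,.
\end{equation}
We use the same notion of solution as \cite{Crane}. A \emph{solution} on $[0,T]$
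is a family of probability measures $\pi_t$ on $[0,\infty)$, each having a leading
eigenfunction $\theta_t\ge0$ as in \eqref{eq: eigenproblem}, such that $\varphi$
is continuous and
\begin{equation}\label{eq: weak}
 \frac{d}{dt}\int f\,d\pi_t=\int f'\,d\pi_t+\int f\,dN(\pi_t)
 \qquad (0\le t\le T)
\end{equation}
for every $f$ in the space $C_0^1(\mathbb{R})$ of compactly supported $C^1$
functions. No moment condition is imposed on $\pi_t$ for $t>0$.

\begin{theorem}\label{T: main}
Let $\pi_0\in\PS$ and $T>0$. Then \eqref{eq: equation} has exactly one solution on
$[0,T]$ with initial value $\pi_0$. Moreover:
\begin{enumerate}[(i)]
\item For all $t\in[0,T]$ we have $\pi_t\in\PS$ and
\begin{equation}\label{eq: lambda formula}
 1-\lambda_t=(1-\lambda_0)\,
 \exp\Bigl(-\int_0^t\frac{du}{\int\theta_u^2\,d\pi_u}\Bigr)\,.
\end{equation}
In particular, if $\pi_0$ is age-critical then $\lambda_t=1$ for all $t$.
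\item There are $r>0$ and $C<\infty$, depending only on $\pi_0$ and $T$, such that
any two solutions $\hat\pi$, $\tilde\pi$ starting within $W_1$-distance $r$ of
$\pi_0$ satisfy, for all $s,t\in[0,T]$,
\begin{multline}\label{eq: main estimate}
 W_1(\hat\pi_t,\tilde\pi_s)+\|\hat\theta_t-\tilde\theta_s\|_\infty
 +\|\hat\theta_t'-\tilde\theta_s'\|_{L^1([0,\infty))}
 +|\hat\varphi(t)-\tilde\varphi(s)|\\
 \le C\bigl(|t-s|+W_1(\hat\pi_0,\tilde\pi_0)\bigr)\,.
\end{multline}
\end{enumerate}
\end{theorem}

Taking $\hat\pi=\tilde\pi$ in \eqref{eq: main estimate} gives Lipschitz continuity
in time. Taking $s=t$ gives locally Lipschitz dependence on the initial value,
uniformly over $[0,T]$. So for age-critical $\pi_0$ we recover
\cite[Theorem~1]{Crane}, with one misprint corrected. That theorem says that
$\theta_t$ moves Lipschitz continuously in $L^1([0,\infty))$, whereas the norm used
in its proof is $L^\infty$ (see \cite[Lemma~24]{Crane}). The literal $L^1$
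statement is false, as Remark~\ref{R: misprint} shows. Estimate
\eqref{eq: main estimate} contains the $L^\infty$ statement, and also the stronger
statement that the derivative $\theta_t'$ moves Lipschitz continuously in
$L^1([0,\infty))$.

\subsection{Background: the mean field forest fire model}

In the model of R\'ath and T\'oth \cite{RathToth}, each pair among $n$ vertices is
joined by an edge at rate $1/n$. Lightning hits each vertex at a rate that is much
larger than $1/n$ and much smaller than $1$, and a hit removes every edge of that
vertex's component. The age of a vertex is the time since its component last
burned. Crane, R\'ath and Yeo \cite{CraneRathYeo}, building on \cite{RathToth} and
\cite{CraneFreemanToth}, proved that for suitable initial graphs the empirical age
distribution has a deterministic limit as $n\to\infty$. From the gelation time
onwards this limit is age-critical and solves \eqref{eq: equation}. Here
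$\varphi(t)$ is the total rate of burning and $\mu_t$ is the age distribution of
the vertices that burn.

For non-critical $\pi_0$, Theorem~\ref{T: main} is a statement about the equation
only, since in the random model the limiting burning rate is zero before gelation.

\subsection{Relation to earlier work}\label{SS: earlier work}

The only previous proof of well-posedness that we know of is the one in
\cite{Crane}. It has three main ingredients, and we replace each of them.

First, existence and the identity $\lambda_t=1$ are taken there from the limit
theorem of \cite{CraneRathYeo}, and so rest on the analysis of the random graph
process. Yeo \cite{Yeo} likewise obtains existence from a particle system for a
related finite-dimensional equation arising in frozen percolation. We derive
\eqref{eq: lambda formula} directly from the equation
(Proposition~\ref{P: criticality}). This supplies the lower bound on $\lambda_t$
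that makes Picard iteration global.

Second, the bound on $\theta$ in \cite[Proposition~10 and Lemma~11]{Crane} comes
from a Sturm--Liouville correspondence between $\theta$ and $\pi$, with a smoothing
argument and an integration by parts. We use one pointwise inequality
(Lemma~\ref{L: bounds}).

Third, the Lipschitz dependence of $\theta$ on $\pi$ in
\cite[Proposition~19 and Lemma~20]{Crane} is proved in two stages: a Gr\"onwall
argument for a Volterra equation in the age variable, and then a separate estimate
for large ages. We compare $\tilde\theta$ with the multiples of $\theta$ that touch
it from above and below, which treats all ages at once
(Proposition~\ref{P: Lipschitz}).

Several ideas are not ours, although we prove everything we use. From \cite{Crane}
we keep the metric $W_1$, the travelling test functions and the tail bound in
Lemma~\ref{L: integral form}, the Lipschitz bounds on products with $\theta$ behind
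Lemma~\ref{L: lambda}, the estimate of $\Phi$ in terms of $\theta$, and the final
use of Gr\"onwall's inequality; see \cite[Lemmas~3, 4, 13--15, 22 and
Proposition~25]{Crane}. Lemma~\ref{L: Perron} is a case of Jentzsch's theorem
\cite{Jentzsch} and also appears in \cite{CraneRathYeo}. Bounding the oscillation
of a ratio by means of a lower bound on a positive kernel is the classical method
of Doeblin, Birkhoff \cite{Birkhoff} and Hopf \cite{Hopf}. Pairing two
eigenfunctions to compare their eigenvalues is standard in perturbation theory.
The device that keeps our Picard iterates positive is uniformization
\cite{Jensen}, as in Wild's treatment of the Boltzmann equation \cite{Wild}.

\section{Proof of Theorem~\ref{T: main}}

\subsection{The metric $W_1$}

The map $\pi\mapsto\pi((\cdot,\infty))$ identifies $\PP$ isometrically with a closed
convex subset of $L^1([0,\infty))$. Integrals of continuous curves of measures can
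therefore be taken in this Banach space. For a signed measure $\sigma$ on
$[0,\infty)$ with total mass zero and finite first moment, put
$\|\sigma\|=\int_0^\infty|\sigma((x,\infty))|\,dx$, so that
$W_1(\pi,\tilde\pi)=\|\pi-\tilde\pi\|$. For Lipschitz $f$, Fubini's theorem gives
$\int f\,d\sigma=\int_0^\infty f'(x)\,\sigma((x,\infty))\,dx$. Hence
\begin{equation}\label{eq: duality}
 \|\sigma\|=\sup\Bigl\{\int f\,d\sigma\,:\,
 f\text{ is $1$-Lipschitz},\ f(0)=0\Bigr\}\,.
\end{equation}
Let $\tau_h$ denote translation of measures to the right by $h\ge0$. Then
$\|\tau_h\sigma\|=\|\sigma\|$ and $W_1(\tau_h\pi,\pi)=h$. We measure the tail of
$\pi\in\PP$ by
\[
 m_R(\pi)=\int(x-R)^+\,d\pi(x)=\int_R^\infty\pi((x,\infty))\,dx\,.
\]
This is $1$-Lipschitz in $\pi$ and decreases to $0$ as $R\to\infty$.

\subsection{Integral form of the equation}

\begin{lemma}\label{L: integral form}
Let $(\pi_t)$ be a solution on $[0,T]$ with $\pi_0\in\PS$. For $0\le s\le t\le T$,
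\begin{equation}\label{eq: integral form}
 \pi_t=\tau_{t-s}\pi_s+\int_s^t\tau_{t-u}N(\pi_u)\,du\,,
\end{equation}
in the sense that both sides give the same integral to every bounded Borel
function. Furthermore $t\mapsto\pi_t$ is a $W_1$-continuous curve in $\PS$, and
\begin{equation}\label{eq: tail}
 m_{R+T}(\pi_t)\le m_R(\pi_0)\qquad(R\ge0,\ 0\le t\le T)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: weak}, $u\mapsto\int f\,d\pi_u$ is continuous for each
$f\in C_0^1(\mathbb{R})$. As the $\pi_u$ are probability measures, $u\mapsto\pi_u$
is weakly continuous. Fix such an $f$, put $f_u(x)=f(x+t-u)$, and write
\[
 \int f_{u+h}\,d\pi_{u+h}-\int f_u\,d\pi_u
 =\int(f_{u+h}-f_u)\,d\pi_{u+h}+\int f_u\,d(\pi_{u+h}-\pi_u)\,.
\]
Divide by $h$ and let $h\to0$. Since $(f_{u+h}-f_u)/h\to-f_u'$ uniformly,
\eqref{eq: weak} shows that $u\mapsto\int f_u\,d\pi_u$ has the bounded derivative
$\int f_u\,dN(\pi_u)$ at every $u$. Integrating over $[s,t]$ gives
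\eqref{eq: integral form} tested against $f$. The monotone class theorem extends
this to all bounded Borel $f$.

Now take $s=0$. Testing against $\mathbf{1}_{\{0\}}$ gives $\pi_t(\{0\})=0$ for
$t>0$, so $\pi_t\ne\delta_0$. Bounded non-decreasing functions have non-positive
integral against $N(\pi_u)$, so testing against $\mathbf{1}_{(x,\infty)}$ gives
\[
 \pi_t((x,\infty))\le\pi_0((x-t,\infty))\le\pi_0((x-T,\infty))\,.
\]
The right side is integrable over $x\ge0$. This proves that $\pi_t\in\PS$ and that
\eqref{eq: tail} holds. By dominated convergence, it also upgrades weak continuity
to $W_1$-continuity.
\end{proof}

\subsection{The leading eigenfunction of $\LL_\pi$}

\begin{lemma}\label{L: Perron}
Let $\pi\in\PS$. Then $0<\lambda\le\int x\,d\pi(x)$, and \eqref{eq: eigenproblem}
has a unique solution $\theta$. It is concave, non-decreasing,
$\lambda^{-1}$-Lipschitz and positive on $(0,\infty)$, and
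\begin{equation}\label{eq: theta facts}
 \theta(0)=0\,,\quad \lambda\theta'(x)=\mu((x,\infty))\,,\quad
 \lambda\theta'(0)=1\,,\quad x\theta'(x)\le\theta(x)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $(x\wedge y)^2\le xy$, the non-zero self-adjoint operator $\LL_\pi$ has
Hilbert--Schmidt norm at most $\int x\,d\pi(x)$. It is therefore compact, and has
an eigenfunction $f$ with eigenvalue $\lambda$ or $-\lambda$. Any such $f$ vanishes
at $0$ and satisfies
\[
 \lambda\langle f,f\rangle=|\langle f,\LL_\pi f\rangle|
 \le\langle|f|,\LL_\pi|f|\rangle\le\lambda\langle f,f\rangle\,.
\]
The kernel is positive on $(0,\infty)^2$, so equality forces $f$ to have constant
sign $\pi$-a.e. Hence its eigenvalue is $\lambda$ and $\int f\,d\pi\ne0$, and we can
normalize it to get $\theta\ge0$. The difference of two solutions of
\eqref{eq: eigenproblem} has integral zero, so it must vanish. The remaining claims
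follow from $\mu(\{0\})=0$ and
\[
 \lambda\theta(x)=\int(x\wedge y)\,d\mu(y)=\int_0^x\mu((y,\infty))\,dy\,.\qedhere
\]
\end{proof}

\subsection{Explicit bounds on $\theta$}

For $\epsilon,R>0$ define
\[
 \UU_{\epsilon,R}=\{\pi\in\PP\,:\,\lambda(\pi)\ge2\epsilon,\
 m_R(\pi)\le\epsilon\}\,.
\]
These sets cover $\PS$, and every measure in $\UU_{\epsilon,R}$ has mean at most
$R+\epsilon$.

\begin{lemma}\label{L: bounds}
If $\pi\in\UU_{\epsilon,R}$ then for all $x\ge0$,
\begin{equation}\label{eq: bounds}
 \frac{x\wedge R}{2R}\le\theta(x)\le\frac{x\wedge R}{\epsilon}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge R$ and $y\ge0$ we have
\[
 (x\wedge y-R\wedge y)\,\theta(y)\le(y-R)^+\,\theta(x)\,.
\]
Indeed, if $y\le x$ this holds because $\theta$ is non-decreasing. If $y>x$ it holds
because $\theta(y)\le\theta(x)y/x$ by concavity, and $(x-R)y/x\le y-R$. Integrating
against $d\pi(y)$ gives
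\[
 \lambda\bigl(\theta(x)-\theta(R)\bigr)\le m_R(\pi)\,\theta(x)
 \le\tfrac12\lambda\theta(x)\,.
\]
So $\theta\le2\theta(R)$ everywhere. Together with $\theta(x)\le x/(2\epsilon)$,
this gives the upper bound. Also $1=\int\theta\,d\pi\le2\theta(R)$, and concavity
gives the lower bound.
\end{proof}

\subsection{Lipschitz dependence of $\lambda$ and $\theta$ on $\pi$}

In this section $W$ stands for $W_1(\pi,\tilde\pi)$, and $\LL_\pi g$ means the
function on $[0,\infty)$ defined by \eqref{eq: operator}.

\begin{lemma}\label{L: lambda}
For $\pi,\tilde\pi\in\PP$ we have $|\lambda-\tilde\lambda|\le2W$. If
$\pi,\tilde\pi\in\PS$ then also
\begin{equation}\label{eq: approximate eigenfunction}
 |\LL_\pi\tilde\theta-\lambda\tilde\theta|\le4W\tilde\theta
 \qquad\text{on $[0,\infty)$}\,.
\end{equation}
\end{lemma}

\begin{proof}
If one of the measures is $\delta_0$, use $\lambda(\delta_0)=0$ and
$\lambda(\pi)\le\int x\,d\pi(x)=W_1(\pi,\delta_0)$. Otherwise fix $x$. The function
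$y\mapsto(x\wedge y)\tilde\theta(y)$ has right derivative
$\tilde\theta(y)+y\tilde\theta'(y)$ for $y<x$ and $x\tilde\theta'(y)$ for $y\ge x$.
By \eqref{eq: theta facts} both lie in $[0,2\tilde\theta(x)]$. Integrating this
function against $\pi-\tilde\pi$ and using \eqref{eq: duality}, we get
\begin{equation}\label{eq: first comparison}
 |\LL_\pi\tilde\theta(x)-\tilde\lambda\tilde\theta(x)|\le2W\tilde\theta(x)\,.
\end{equation}
Now integrate against $d\mu(x)$. By symmetry of the kernel,
$\int\LL_\pi\tilde\theta\,d\mu=\lambda\int\tilde\theta\,d\mu$. The last integral is
positive and finite by Lemma~\ref{L: bounds}, so $|\lambda-\tilde\lambda|\le2W$.
Combining this with \eqref{eq: first comparison} gives
\eqref{eq: approximate eigenfunction}.
\end{proof}

\begin{proposition}\label{P: Lipschitz}
There is a constant $C=C(\epsilon,R)$ such that all
$\pi,\tilde\pi\in\UU_{\epsilon,R}$ satisfy $\|N(\pi)\|\le C$ and
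\[
 \|\theta-\tilde\theta\|_\infty+\|\theta'-\tilde\theta'\|_{L^1([0,\infty))}
 +|\Phi(\pi)-\Phi(\tilde\pi)|+\|N(\pi)-N(\tilde\pi)\|\le CW\,.
\]
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the infimum and supremum of $\tilde\theta/\theta$ on
$(0,\infty)$. They are finite by \eqref{eq: bounds}. Let $g$ be either of the
non-negative functions
\[
 g_1=\tilde\theta-a\theta\,,\qquad g_2=b\theta-\tilde\theta\,.
\]
Then $\inf_{x>0}g(x)/\theta(x)=0$, so $\inf_{x>0}g(x)/(x\wedge R)=0$ by
\eqref{eq: bounds}. Since $g\ge0$, the function $\LL_\pi g$ is concave and
non-decreasing and vanishes at $0$. Using this, and then
\eqref{eq: approximate eigenfunction} and \eqref{eq: bounds}, we find for $x>0$ that
\[
 \frac{\LL_\pi g(R)}{R}\le\frac{\LL_\pi g(x)}{x\wedge R}
 \le\frac{\lambda g(x)+4W\tilde\theta(x)}{x\wedge R}
 \le\lambda\,\frac{g(x)}{x\wedge R}+\frac{4W}{\epsilon}\,.
\]
Taking the infimum over $x$ gives $\LL_\pi g(R)\le4RW/\epsilon$. Since
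$g_1+g_2=(b-a)\theta$ and $\lambda\theta(R)\ge\epsilon$, adding the bounds for
$g_1$ and $g_2$ gives
\[
 b-a\le8RW/\epsilon^2\,.
\]
As $x\searrow0$ we have $\tilde\theta(x)/\theta(x)\to\lambda/\tilde\lambda$, by
\eqref{eq: theta facts}. So $[a,b]$ contains $\lambda/\tilde\lambda$, which is
within $W/\epsilon$ of $1$. Therefore
\[
 |\tilde\theta-\theta|\le\bigl(8R\epsilon^{-2}+\epsilon^{-1}\bigr)\,W\,\theta\,.
\]
As $\theta\le R/\epsilon$, this is the required bound on
$\|\theta-\tilde\theta\|_\infty$.

The other bounds follow from this one; $C$ may change from line to line. The
function $\theta^3$ is $C$-Lipschitz, so
\[
 \Bigl|\int\theta^3\,d\pi-\int\tilde\theta^3\,d\tilde\pi\Bigr|
 \le CW+\|\theta^3-\tilde\theta^3\|_\infty\le CW\,.
\]
Both integrals are at least $1$, so $|\Phi(\pi)-\Phi(\tilde\pi)|\le CW$. Next, if
$f$ is $1$-Lipschitz and $f(0)=0$, then
$|(f\theta)'(x)|\le\theta(x)+x\theta'(x)\le2\|\theta\|_\infty$ a.e. Hence
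\[
 \int f\,d(\mu-\tilde\mu)
 =\int f\theta\,d(\pi-\tilde\pi)+\int f\,(\theta-\tilde\theta)\,d\tilde\pi
 \le2\|\theta\|_\infty W+(R+\epsilon)\|\theta-\tilde\theta\|_\infty\,,
\]
and so $\|\mu-\tilde\mu\|\le CW$. Finally
$\|\delta_0-\mu\|=\int x\theta(x)\,d\pi(x)\le C$. The bounds for
$N=\Phi\cdot(\delta_0-\mu)$ and $\theta'=\lambda^{-1}\mu((\cdot,\infty))$ follow,
since each is a product of two bounded Lipschitz functions of $\pi$.
\end{proof}

\subsection{Evolution of the leading eigenvalue}

\begin{proposition}\label{P: criticality}
Every solution with $\pi_0\in\PS$ satisfies \eqref{eq: lambda formula}. In
particular $\lambda_t\ge\lambda_0\wedge1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L: integral form}, \ref{L: Perron} and~\ref{L: lambda}, $\lambda_t$
is positive and continuous on $[0,T]$. Together with \eqref{eq: tail}, this puts all
the $\pi_t$ in a single set $\UU_{\epsilon,R}$. So the functions $\theta_t$ are
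uniformly bounded and uniformly Lipschitz, and by Proposition~\ref{P: Lipschitz}
they depend continuously on $t$ in the supremum norm.

Fix $t\in(0,T]$, and let $s=t-h$ with $0<h\le t$. Put
$f(y)=\theta_s((y-h)^+)\,\theta_t(y)$ and
\begin{align*}
 I&=\int f(x+h)\,d\pi_s(x)=\int\theta_t(x+h)\,d\mu_s(x)\,,\\
 J&=\int f(y)\,d\pi_t(y)=\int\theta_s((y-h)^+)\,d\mu_t(y)\,.
\end{align*}
Integrate the identity
\[
 (x+h)\wedge y=\bigl(x\wedge(y-h)^+\bigr)+(h\wedge y)
\]
against $d\mu_s(x)\,d\mu_t(y)$. The eigenvalue equations at times $s$ and $t$ give
$\lambda_tI=\lambda_sJ+\lambda_t\theta_t(h)$, that is,
\begin{equation}\label{eq: key identity}
 (\lambda_t-\lambda_s)\,J=\lambda_t\theta_t(h)-\lambda_t(I-J)\,.
\end{equation}

Now let $h\searrow0$. We have $J\to\int\theta_t^2\,d\pi_t>0$, and
$\lambda_t\theta_t(h)=h+o(h)$ by \eqref{eq: theta facts}. Since $f$ vanishes on
$[0,h]$, testing \eqref{eq: integral form} against $f$ gives
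\[
 I-J=\int_s^t\varphi(u)\int f(x+t-u)\,d\mu_u(x)\,du\,.
\]
Here $f(x+t-u)-\theta_u(x)^2\to0$ uniformly in $x\ge0$ and $u\in[s,t]$. By the
definition of $\Phi$ we have $\varphi(u)\int\theta_u^2\,d\mu_u=1$, so $I-J=h+o(h)$.
Thus \eqref{eq: key identity} shows that $\lambda_t$ has left derivative
\[
 \frac{1-\lambda_t}{\int\theta_t^2\,d\pi_t}\,,
\]
whose denominator is continuous in $t$. The continuous function
\[
 t\mapsto(1-\lambda_t)\exp\Bigl(\int_0^t\frac{du}{\int\theta_u^2\,d\pi_u}\Bigr)
\]
therefore has left derivative zero throughout $(0,T]$, and so is constant.
\end{proof}

\subsection{Proof of well-posedness of \eqref{eq: equation}}

Part (i) of Theorem~\ref{T: main} holds for every solution, by
Lemma~\ref{L: integral form} and Proposition~\ref{P: criticality}. To prove the
rest, choose $\epsilon,R>0$ such that $\lambda_0\wedge1\ge3\epsilon$ and
$m_R(\pi_0)\le\epsilon/2$. Put $r=\epsilon/4$ and $\UU=\UU_{\epsilon,R+T}$, and let
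$B(\sigma)$ be the closed ball of radius $r$ about $\sigma$ in $\PP$. From now on,
constants $C$ depend only on $\epsilon$, $R$ and $T$.

Suppose $(\hat\pi_t)$ is a solution on $[0,T']$, where $0\le T'\le T$ and
$\hat\pi_0\in B(\pi_0)$. Recall that $\lambda$ is $2$-Lipschitz and $m_R$ is
$1$-Lipschitz. So Proposition~\ref{P: criticality} and \eqref{eq: tail} give
$\hat\lambda_t\ge5\epsilon/2$ and $m_{R+T}(\hat\pi_t)\le3\epsilon/4$, and hence
\begin{equation}\label{eq: confinement}
 B(\hat\pi_t)\subset\UU\qquad(0\le t\le T')\,.
\end{equation}

\paragraph{Uniqueness and Lipschitz dependence.}
Let $\hat\pi$ and $\tilde\pi$ be solutions on $[0,T]$ starting in $B(\pi_0)$. Both
stay in $\UU$, where $N$ is bounded and Lipschitz. Translations preserve
$\|\cdot\|$, so \eqref{eq: integral form} gives
$W_1(\hat\pi_t,\hat\pi_s)\le C|t-s|$ and
\[
 W_1(\hat\pi_t,\tilde\pi_t)\le W_1(\hat\pi_0,\tilde\pi_0)
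 +C\int_0^tW_1(\hat\pi_u,\tilde\pi_u)\,du\,.
\]
By Gr\"onwall's inequality,
$W_1(\hat\pi_t,\tilde\pi_t)\le e^{Ct}\,W_1(\hat\pi_0,\tilde\pi_0)$. This proves
uniqueness and bounds the first term of \eqref{eq: main estimate}.
Proposition~\ref{P: Lipschitz} then bounds the other three terms.

\paragraph{Existence.}
Put $K=(R+T)/\epsilon$, so that $\Phi(\pi)\theta\le K$ for $\pi\in\UU$, by
\eqref{eq: bounds}. Then
\[
 Q(\pi):=\pi+\frac{N(\pi)}{K}
 =\Bigl(1-\frac{\Phi(\pi)\theta}{K}\Bigr)\pi+\frac{\Phi(\pi)}{K}\,\delta_0
\]
is a probability measure. By Proposition~\ref{P: Lipschitz}, the map
$Q:\UU\to\PP$ is $C$-Lipschitz and $W_1(Q(\pi),\pi)\le C$.

Suppose $B(\sigma)\subset\UU$, and let $0<\eta\le1$. The continuous curves
$\rho:[0,\eta]\to B(\sigma)$ form a complete metric space under the supremum
distance. For such a curve define
\[
 (\Gamma\rho)_t=e^{-Kt}\,\tau_t\sigma
 +\int_0^tKe^{-K(t-u)}\,\tau_{t-u}Q(\rho_u)\,du\,.
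\]
The weights have total mass $1$, so $(\Gamma\rho)_t\in\PP$. The integrand is jointly
continuous in $(t,u)$, so $\Gamma\rho$ is a continuous curve. The integral carries
weight at most $K\eta$, and $W_1(\tau_{t-u}Q(\rho_u),\sigma)\le1+C+r$. Therefore
\[
 W_1((\Gamma\rho)_t,\sigma)\le C\eta\,,\qquad
 W_1((\Gamma\rho)_t,(\Gamma\tilde\rho)_t)
 \le C\eta\,\sup_uW_1(\rho_u,\tilde\rho_u)\,.
\]
Fix $\eta$ so small that $C\eta\le r\wedge\frac12$; this choice does not depend on
$\sigma$. Then $\Gamma$ is a contraction of the space of curves into itself. Its
fixed point $\rho$ has $\rho_0=\sigma$, and for $f\in C_0^1(\mathbb{R})$,
\[
 \int f\,d\rho_t=e^{-Kt}\!\int f(x+t)\,d\sigma(x)
 +\int_0^tKe^{-K(t-u)}\!\int f(x+t-u)\,dQ(\rho_u)(x)\,du\,.
\]
The integrand of the $du$ integral and its $t$-derivative are jointly continuous in
$(t,u)$. So we may differentiate, obtaining
\[
 \frac{d}{dt}\int f\,d\rho_t
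 =\int f'\,d\rho_t-K\int f\,d\rho_t+K\int f\,dQ(\rho_t)
 =\int f'\,d\rho_t+\int f\,dN(\rho_t)\,.
\]
Since $\Phi(\rho_t)$ is continuous, $\rho$ is a solution on $[0,\eta]$.

Start with $\sigma=\pi_0$. Whenever a solution has been constructed on $[0,T']$ with
$T'<T$, \eqref{eq: confinement} allows us to restart from $\sigma=\pi_{T'}$ and
continue for a further time $\eta$. At the junction, the two one-sided derivatives
in \eqref{eq: weak} are given by the same expression, so the result is again a
solution. After finitely many steps we reach time $T$. This completes the proof of
Theorem~\ref{T: main}.\qed

\begin{remark}\label{R: misprint}
\textup{The following example shows that $\theta_t$ itself need not move
continuously in $L^1([0,\infty))$. The measure $\pi_0=\delta_1$ is age-critical,
with $\theta_0(x)=x\wedge1$. Let $0<t<1$. Since $\lambda_u=1$, we have
$\theta_u(x)\le x$, so $\mu_u([0,u])\le u$. Testing \eqref{eq: integral form}
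against $\mathbf{1}_{[0,t]}$ gives
\[
 \pi_t([0,t])=\int_0^t\varphi(u)\bigl(1-\mu_u([0,u])\bigr)\,du>0\,.
\]
As $\theta_t\le t<1$ on $[0,t]$ and $\int\theta_t\,d\pi_t=1$, we must have
$\lim_{x\to\infty}\theta_t(x)>1$. So $\theta_t-\theta_0$ has a non-zero limit at
infinity and is not integrable.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.~Birkhoff, Extensions of Jentzsch's theorem,
\emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{Crane}
E.~Crane, Well-posedness of the mean field forest fire age evolution equation,
arXiv:2007.05807 (2020).

\bibitem{CraneFreemanToth}
E.~Crane, N.~Freeman and B.~T\'oth, Cluster growth in the dynamical
Erd\H{o}s--R\'enyi process with forest fires,
\emph{Electron. J. Probab.} \textbf{20} (2015).

\bibitem{CraneRathYeo}
E.~Crane, B.~R\'ath and D.~Yeo, Age evolution in the mean field forest fire model
via multitype branching processes,
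\emph{Ann. Probab.} \textbf{49} (2021), 2031--2075.

\bibitem{Hopf}
E.~Hopf, An inequality for positive linear integral operators,
\emph{J. Math. Mech.} \textbf{12} (1963), 683--692.

\bibitem{Jensen}
A.~Jensen, Markoff chains as an aid in the study of Markoff processes,
\emph{Skand. Aktuarietidskr.} \textbf{36} (1953), 87--91.

\bibitem{Jentzsch}
R.~Jentzsch, \"Uber Integralgleichungen mit positivem Kern,
\emph{J. Reine Angew. Math.} \textbf{141} (1912), 235--244.

\bibitem{RathToth}
B.~R\'ath and B.~T\'oth, Erd\H{o}s--R\'enyi random graphs $+$ forest fires $=$
self-organized criticality,
\emph{Electron. J. Probab.} \textbf{14} (2009), 1290--1327.

\bibitem{Wild}
E.~Wild, On Boltzmann's equation in the kinetic theory of gases,
\emph{Proc. Cambridge Philos. Soc.} \textbf{47} (1951), 602--609.

\bibitem{Yeo}
D.~Yeo, Frozen percolation on inhomogeneous random graphs,
arXiv:1810.02750 (2018).

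\end{thebibliography}

\end{document}
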